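\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\uvec}{\mathbf{u}}
\newcommand{\eone}{\vec e_1}
\newcommand{\cur}{\mathbf{n}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\betac}{\beta_{\mathrm c}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\nconn}{\nleftrightarrow}
\newcommand{\tq}{\tilde q}
\newcommand{\tW}{\tilde W}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\title{Even-even Ising correlations from the two-point function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ott and Velenik determined, up to constant factors, the decay of \(\cov(\sigma_A,\sigma_B)\) for even sets \(A,B\) in finite-range Ising ferromagnets on \(\Zd\) with \(\beta<\betac\). We give a short proof of their theorem. It derives the result from the asymptotics of the two-point function by means of correlation inequalities, needs no coupling with random walks, and treats all dimensions together.
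\end{abstract}

\maketitle

\section{Introduction and results}

Let \(d\geq2\). We study spins \(\sigma_x\in\{-1,1\}\), \(x\in\Zd\), interacting through the formal Hamiltonian
\[
\mathcal H=-\sum_{\{x,y\}\subset\Zd}J_{y-x}\sigma_x\sigma_y ,
\]
under the following hypotheses:
\begin{itemize}
\item \(J_x\geq0\) for every \(x\), and \(J_x>0\) when the Euclidean norm \(|x|\) equals \(1\);
\item changing the sign of a coordinate of \(x\) does not change \(J_x\);
\item for some integer \(R\), \(J_x=0\) as soon as \(|x|\geq R\).
\end{itemize}
The inverse temperature satisfies \(0<\beta<\betac\), so that there is a single Gibbs measure. Its expectation and covariance are written \(\langle\cdot\rangle\) and \(\cov\). Set \(\sigma_A=\prod_{x\in A}\sigma_x\) and \(G(x,y)=\langle\sigma_x\sigma_y\rangle\). By~\cite{ABF}, the inverse correlation length
\[
\xi(x)=-\lim_{n\to\infty}\tfrac1n\log G(0,[nx])
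\]
is a norm on \(\bbR^d\); here \([\,\cdot\,]\) takes the integer part of each coordinate.

\subsection*{The two-point function}
Apart from classical correlation inequalities and identities, our only input is the Ornstein--Zernike formula of Campanino, Ioffe and Velenik.

\begin{theorem}[{\cite[Theorems A and B]{CIV03}}]\label{thm:OZ}
There is a positive continuous function \(\Phi\) on the unit sphere such that, uniformly as \(|x|\to\infty\),
\[
G(0,x)=\Phi(x/|x|)\,|x|^{-(d-1)/2}e^{-\xi(x)}(1+o(1)).
\]
Moreover, \(\xi\) is the support function of a convex body whose boundary is locally analytic and has everywhere positive Gaussian curvature.
\end{theorem}

Covariances of products over two odd sets decay in the same way~\cite{CIV04}; we do not need this extension.

\subsection*{Even-even correlations}
For two even sets the rate doubles, and in dimensions \(2\) and \(3\) the covariance is much smaller than \(G^2\). The correct prefactors were predicted by Polyakov~\cite{Pol} and confirmed at small \(\beta\) by Bricmont and Fr\"ohlich~\cite{BF} and by Minlos and Zhizhina~\cite{MZ}. Ott and Velenik covered the whole range \(\beta<\betac\); see~\cite{OVsurvey} for more history. The purpose of this note is to give a simpler proof of their result.

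\begin{theorem}[\cite{OV}]\label{thm:main}
Let \(d\geq2\), \(0<\beta<\betac\), let \(\uvec\in\bbR^d\) be a unit vector and let \(A,B\subset\Zd\) be finite, nonempty and of even cardinality. There are constants \(0<C_-\leq C_+<\infty\) such that, for all large \(n\),
\[
\frac{C_-}{\Xi(n)}e^{-2\xi(\uvec)n}\leq\cov(\sigma_A,\sigma_{B+[n\uvec]})\leq\frac{C_+}{\Xi(n)}e^{-2\xi(\uvec)n},
\]
where \(\Xi(n)=n^2\) if \(d=2\), \(\Xi(n)=(n\log n)^2\) if \(d=3\), and \(\Xi(n)=n^{d-1}\) if \(d\geq4\).
\end{theorem}

\begin{remark}
The argument of~\cite{OV} is the only earlier proof we know of. It needs much more of the Ornstein--Zernike theory than Theorem~\ref{thm:OZ}. It imports the odd-odd asymptotics, and couplings of both high-temperature paths and FK clusters with directed random walks~\cite{CIV03,CIV08,OVdefect}. It then synchronizes two such walks, estimates the first return of their difference dimension by dimension, and proves a repulsion estimate. None of these steps occurs below. The random-walk coupling also underlies the later study of non-intersecting planar clusters in~\cite{DA}.
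\end{remark}

\subsection*{Heuristics and scheme of the proof}
Put
\[
\nu=\frac{d-1}2,\qquad U_n=\sum_{k=1}^nk^{-\nu}.
\]
In every dimension, \(\Xi(n)\) is of order \(n^{2\nu}U_n^2\). The covariance is carried by two long strands which avoid each other. Two free strands leaving a point would meet about \(U_n\) times, so a given meeting is the last one with probability about \(1/U_n\). This price is paid at both ends, and each strand pays \(n^{-\nu}\) to hit its target.

This reasoning survives the loss of constant factors, so it requires inequalities only, and no renewal structure. For the upper bound, we attach a bubble behind two disjoint paths and observe that their last intersection essentially identifies the point of attachment. For the lower bound, an inequality of Aizenman--Graham type produces two strands of weight \(1/U_n\) whose far ends can be \emph{prescribed} to lie about \(\sqrt n\) apart. At that distance a \(2\times2\) determinant of two-point functions shows that further avoidance costs only a constant. It remains to glue three pieces.

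Several ideas are borrowed. The bound by two independent high-temperature paths is from~\cite{OV}. For random walks, the last-visit decomposition and the splitting into three parts go back to~\cite{DE,JP}, and are used in the appendix of~\cite{OV}. Other tools are credited where they appear.

\subsection*{Open problems}
Like~\cite{OV}, we lose constant factors. The convergence of the rescaled covariance, asked for there, is not addressed by our method.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The graphical representations}

We regard \(\Zd\) as a graph whose edges are the pairs \(e=\{x,y\}\) with \(J_e:=J_{y-x}>0\); we then write \(x\sim y\). The two-point function in \(\Lambda\subset\Zd\) with free boundary condition is \(G_\Lambda\), set to \(0\) if an argument lies outside \(\Lambda\). We use Griffiths' inequalities (the correlations \(\langle\sigma_S\rangle\) are nonnegative and increase with the couplings) freely; see~\cite{FV}.

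\subsubsection{Ratios of partition functions}
Consider a graph whose edges \(e=\{i,j\}\) carry factors \(a_e+b_e\sigma_i\sigma_j\), with \(a_e\geq1\) and \(0\leq b_e\leq a_e\). On \(\Zd\) we take \(a_e=\cosh\beta J_e\) and \(b_e=\sinh\beta J_e\). For a finite vertex set \(\Lambda\), let \(Z_\Lambda\) be the average, over uniform spins, of the product of the factors of the edges inside \(\Lambda\). For \(V\subset\Lambda\), set
\[
\rho_\Lambda(V)=Z_{\Lambda\setminus V}/Z_\Lambda .
\]
Then \(1/\rho_\Lambda(V)\) is the expectation of the product of the factors touching \(V\), in the model deprived of these factors. Expanding the product and using Griffiths' inequalities, we see that
\begin{equation}\label{eq:mono}
\rho_\Lambda(V)\leq1\quad\text{and}\quad\rho_\Lambda(V)\text{ is nonincreasing in }\Lambda .
\end{equation}
We can thus define \(\rho_\Lambda(V)>0\) for infinite \(\Lambda\) and finite \(V\) as a limit. The subscript is dropped when \(\Lambda\) is the whole graph. The definition and~\eqref{eq:mono} give
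\begin{equation}\label{eq:chain}
\rho_\Lambda(V\cup V')=\rho_\Lambda(V)\,\rho_{\Lambda\setminus V}(V'\setminus V)\geq\rho_\Lambda(V)\,\rho_\Lambda(V').
\end{equation}

\subsubsection{Random-current representation}
Let \(\Lambda\subset\Zd\) be finite. We only record whether a current is zero, odd, or even and positive. Thus a current \(\cur\) gives each edge \(e\) of \(\Lambda\) the value \(0\), \(1\) or \(2\), with respective weights \(1\), \(\sinh\beta J_e\) and \(\cosh\beta J_e-1\). The product of these weights is \(\mathrm w(\cur)\), and \(\partial\cur\) is the set of sites lying on an odd number of edges of value \(1\). One has \(\sum_{\partial\cur=S}\mathrm w(\cur)=Z_\Lambda\langle\sigma_S\rangle_\Lambda\).

Let \(\mu^{S,S'}_\Lambda\) give mass \(\mathrm w(\cur_1)\mathrm w(\cur_2)/Z_\Lambda^2\) to each pair with \(\partial\cur_1=S\), \(\partial\cur_2=S'\), and let \(\mu_\Lambda^S=\mu_\Lambda^{S,\varnothing}\). An edge is open if one of the two currents is nonzero on it. Connections refer to open edges, and \(C_x\) is the set of sites connected to \(x\). In superscripts, juxtaposition means symmetric difference. The switching lemma~\cite{GHS,Aiz} states that, for any event \(\mathcal F\) determined by the open edges,
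\[
\mu_\Lambda^{S,xy}[\mathcal F]=\mu_\Lambda^{Sxy}[\mathcal F,\ x\conn y].
\]
In particular,
\begin{equation}\label{eq:three}
\mu_\Lambda^{xa}[z\in C_x]=G_\Lambda(x,z)G_\Lambda(z,a).
\end{equation}
Our main object is the mass of two mutually avoiding strands,
\[
M(x,a|y,b)=\mu_\Lambda^{xa,yb}[x\nconn y]=\mu_\Lambda^{xayb}[x\conn a,\ y\conn b,\ x\nconn y].
\]
It is at most \(G_\Lambda(x,a)G_\Lambda(y,b)\). We write \(M(x,a|y,b)[\mathcal F]\) when the event \(\mathcal F\) is added to the last bracket. This quantity is unchanged if one reverses a strand or exchanges the two strands.

\begin{lemma}\label{lem:currents}
In any finite \(\Lambda\ni0\), omitted from the notation,
\begin{gather}
\cov(\sigma_x\sigma_y,\sigma_a\sigma_b)=M(x,a|y,b)+M(x,b|y,a),\label{eq:cov}\\
M(x,a|y,b)\geq G(x,a)G(y,b)-G(x,b)G(y,a),\label{eq:det}\\
M(x,a|y,b)[z\in C_y]\leq M(x,a|y,z)\,G(z,b),\label{eq:short}\\
G(0,a)G(0,b)\leq G(0,b)^2G(b,a)+\sum_z\sum_{y\sim z}G(0,z)^2M(z,a|y,b).\label{eq:AG}
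\end{gather}
\end{lemma}

The first two relations are classical~\cite{Aiz}. The last is a variant of the Aizenman--Graham inequality~\cite{AG}.

\begin{proof}
By switching, the covariance equals \(\mu^{xayb}[x\nconn y]\). Every cluster contains an even number of sources, whence~\eqref{eq:cov}. Similarly, \(G(x,a)G(y,b)-M(x,a|y,b)\) is the \(\mu^{xayb}\)-mass of the event that all four sites are connected. This mass is symmetric in \(a\) and \(b\), hence at most \(G(x,b)G(y,a)\). This is~\eqref{eq:det}.

Once \(C_x\) is fixed, the sums over currents inside and outside it factorize. So, if \(\mathcal F\) depends only on \(C_y\),
\begin{equation}\label{eq:cond}
M(x,a|y,b)[C_x=C,\ \mathcal F]=\mu^{xa}[C_x=C]\;\mu^{yb}_{\Lambda\setminus C}[\mathcal F].
\end{equation}
For \(\mathcal F=\{z\in C_y\}\), the last factor is at most \(G_{\Lambda\setminus C}(y,z)G(z,b)\) by~\eqref{eq:three}. Summing over \(C\) and using~\eqref{eq:cond} again gives~\eqref{eq:short}.

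Finally, write \(G(0,a)G(0,b)=\sum_C\mu^{0a}[C_0=C]\,G(0,b)\). By~\eqref{eq:three}, the sets \(C\ni b\) contribute \(G(0,b)^2G(b,a)\). For the other sets we use the Simon--Lieb inequality~\cite{Sim,Lieb,DT}: if \(0\in C\) and \(b\notin C\), then
\[
G(0,b)\leq\sum_{z\in C,\;y\notin C}G(0,z)\tanh(\beta J_{y-z})\,G_{\Lambda\setminus C}(y,b).
\]
By~\eqref{eq:cond}, these sets contribute at most \(\sum_z\sum_{y\sim z}G(0,z)\,M(0,a|y,b)[z\in C_a]\). Applying~\eqref{eq:short} to the strand from \(a\) to \(0\) yields~\eqref{eq:AG}.
\end{proof}

To pass to infinite volume, call \emph{configuration of type \((x,a|y,b)\)} a pair \(\kappa=(\cur_1,\cur_2)\) of finitely supported currents which has the sources and connections required in the last expression for \(M\), and no open edge outside \(C_x\cup C_y\). Summing over the currents outside these two clusters and letting \(\Lambda\uparrow\Zd\), we obtain
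\begin{equation}\label{eq:W}
M(x,a|y,b)=\sum_{\kappa\text{ of type }(x,a|y,b)}W(\kappa),\qquad W(\kappa)=\mathrm w(\cur_1)\mathrm w(\cur_2)\,\rho(C_x\cup C_y)^2 .
\end{equation}
The limit commutes with the sum: by~\eqref{eq:three} and exponential decay, the mass of the clusters that leave a large ball is small uniformly in \(\Lambda\). Lemma~\ref{lem:currents} passes to the limit as well. From now on, \(M\) is the infinite-volume quantity.

\subsubsection{High-temperature representation}
We use the random-line weights of~\cite{Aiz,PV}. A vertex splitting in the manner of Fisher~\cite{Fis} makes the lines self-avoiding. Replace each site \(x\) by a chain of vertices \((x,e)\), one for each edge \(e\ni x\), arranged in a translation-invariant order. These vertices lie \emph{over} \(x\), and \(\hat x\) is the first of them. Chain edges have weight \(\theta=1\). For \(e=\{x,y\}\), join \((x,e)\) to \((y,e)\) by an edge of weight \(\theta=\tanh\beta J_e\). The resulting graph \(\bbG\) has degrees at most \(3\), and \(\hat x\) has degree \(2\).

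Equip \(\bbG\) with the factors \(1+\theta\sigma_i\sigma_j\). They force the spins of each chain to agree, so this is again our Ising model. Now \(Z_\Lambda\) is the total \(\theta\)-weight of the even subgraphs of \(\Lambda\subset\bbG\). A \emph{path} will be a self-avoiding path of \(\bbG\), and for \(\gamma\subset\Lambda\) we set
\[
q_\Lambda(\gamma)=\rho_\Lambda(\gamma)\prod_{e\in\gamma}\theta_e ,
\]
where \(\rho_\Lambda\) is evaluated on the vertex set of \(\gamma\).

\begin{lemma}\label{lem:paths}
For any \(\Lambda\subset\bbG\) and any vertices \(p,p'\) over \(x,x'\),
\begin{equation}\label{eq:sum}
\sum_{\gamma:p\to p',\ \gamma\subset\Lambda}q_\Lambda(\gamma)\leq G(x,x').
\end{equation}
Moreover, if \(x\neq a\) and \(y\neq b\),
\begin{equation}\label{eq:HT}
G(x,a)=\sum_{\gamma:\hat x\to\hat a}q(\gamma),\qquad
M(x,a|y,b)\leq\sum_{\substack{\gamma:\hat x\to\hat a,\ \gamma':\hat y\to\hat b\\ \gamma\cap\gamma'=\varnothing}}q(\gamma)q(\gamma').
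\end{equation}
\end{lemma}

\begin{proof}
Work first in finite volume. The union of \(\gamma\) and an even subgraph of \(\Lambda\setminus\gamma\) is a term of the expansion of \(Z_\Lambda\langle\sigma_p\sigma_{p'}\rangle_\Lambda\), and it determines \(\gamma\). With Griffiths' inequalities, this gives~\eqref{eq:sum}.

Conversely, take a current with sources \(x,a\). Its edges of value \(1\) can be completed by chain edges, in exactly one way, into a subgraph of \(\bbG\) whose odd vertices are \(\hat x,\hat a\). Under this map, the normalized weights of currents are sent to the normalized \(\theta\)-weights. In view of the degrees, the subgraph is the disjoint union of a path \(\gamma:\hat x\to\hat a\) and an even subgraph. Summing over the latter gives the weight of \(\gamma\). If \(x\nconn y\) under \(\mu^{xa,yb}\), the paths of the two currents are disjoint. This proves~\eqref{eq:HT} in finite volume. The path lies over \(C_x\), so the limit is justified as for~\eqref{eq:W}.
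\end{proof}

\subsection{Notations, conventions}

We write \(\lesssim\), \(\gtrsim\), \(\asymp\) for inequalities up to positive constants depending on \(d,J,\beta,\uvec,A,B\); the letters \(c,C\) denote such constants. Set \(X=[n\uvec]\). After permuting and reflecting the coordinates, we may assume that \(\uvec_1>0\). The \emph{level} of a site \(x\), or of a vertex over it, is \(x_1\). Let
\[
H_k=\{x\in\Zd:x_1=k\},\qquad x^\perp=x-(x_1/\uvec_1)\uvec,\qquad t=\nabla\xi(\uvec).
\]
We remove the exponential decay by tilting:
\[
g(x)=e^{t\cdot x}G(0,x),\qquad m(x,a|y,b)=e^{t\cdot(a-x+b-y)}M(x,a|y,b).
\]
The weight \(\tW\) is \(W\) tilted like \(m\), and \(\tq_\Lambda(\gamma)=e^{t\cdot(x'-x)}q_\Lambda(\gamma)\) if \(\gamma\) starts over \(x\) and ends over \(x'\). Note that \(t\cdot X=n\xi(\uvec)+O(1)\).

Theorem~\ref{thm:OZ} is used only through the following consequences, checked in Appendix~\ref{app}:
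\begin{align}
g(x)&\lesssim e^{-c|x|}&&\text{if }x_1\leq2R,\label{eq:back}\\
g(x)&\lesssim x_1^{-\nu}e^{-c|x^\perp|/\sqrt{x_1}}&&\text{if }x_1\geq1,\label{eq:forward}\\
g(x)&=(c_*+o(1))\,x_1^{-\nu}e^{-Q(x^\perp)/x_1}&&\text{if }x_1\to\infty\text{ with }|x^\perp|=O(\sqrt{x_1}).\label{eq:local}
\end{align}
Here \(c_*>0\) and \(Q\) is a positive definite quadratic form on \(\{0\}\times\bbR^{d-1}\). The first two bounds imply
\begin{equation}\label{eq:mass}
\sum_{x\in H_k}g(x)\lesssim1\qquad\text{uniformly in }k\in\mathbb Z .
\end{equation}

\subsection{Reduction to pairs of spins}

The next lemma lets us choose \(A\) and \(B\) as we please in each half of the proof. It relies on the duplication trick of Ginibre and Percus (see~\cite{Leb}).

\begin{lemma}\label{lem:shape}
Let \(\Delta\subset\Zd\) be a cube with an even number of sites per side. There is a constant \(C_\Delta\) such that, for all large \(n\) and all nonempty even sets \(S,S'\subset\Delta\) and \(T,T'\subset\Delta+X\),
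\[
\cov(\sigma_S,\sigma_T)\leq C_\Delta\,\cov(\sigma_{S'},\sigma_{T'}).
\]
\end{lemma}

\begin{proof}
It suffices to prove this uniformly in large finite volumes. Let \(\sigma,\sigma'\) be independent copies of the model and \(\tau_x=\sigma_x\sigma'_x\). Given \(\tau\), the field \(\sigma\) is an Ising model with couplings \(2J_e\) on the edges where \(\tau\) is constant, and \(0\) elsewhere. Let \(\omega\) be its FK configuration~\cite{ES}. The pair \((\tau,\omega)\) is such that \(\tau\) is constant on the clusters of \(\omega\), and its probability is proportional to
\[
2^{\#\{\text{clusters of }\omega\}}\prod_{e\in\omega}2\sinh(2\beta J_e)\prod_{e=\{x,y\}\notin\omega,\ \tau_x=\tau_y}e^{-2\beta J_e}.
\]
We have
\[
\cov(\sigma_S,\sigma_T)=\tfrac12\,\mathbb E\bigl[\sigma_S\sigma_T(1-\tau_S)(1-\tau_T)\bigr]=2\,\mathbb P(\mathcal E_{S,T}),
\]
where \(\mathcal E_{S,T}\) is the event that \(\tau_S=\tau_T=-1\) and that every cluster contains an even number of sites of \(S\cup T\).

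On \(\mathcal E_{S,T}\), each value of \(\tau\) is taken an odd number of times on \(S\). So, for each sign, some cluster of that sign contains an odd number of sites of \(S\), and therefore meets \(T\). Choose open paths \(\pi_+,\pi_-\) from \(\Delta\) to \(\Delta+X\), one of each sign, which meet the two cubes only at their endpoints. Let \(z_\pm\in\Delta\) be their starting sites.

The cube \(\Delta\) has a nearest-neighbour Hamiltonian cycle. This cycle can be cut into two arcs \(I_\pm\ni z_\pm\), each containing an odd number of sites of \(S'\). Indeed, grow \(I_+\) one site at a time from \(\{z_+\}\) to \(\Delta\setminus\{z_-\}\): either \(S'=\{z_+,z_-\}\), or the parity of \(|I_+\cap S'|\) changes at some step. Set \(\tau=\pm1\) on \(I_\pm\) and open the edges of both arcs. Do the same in \(\Delta+X\) with \(T'\). Close all other edges touching the cubes, except those of \(\pi_\pm\).

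The new pair belongs to \(\mathcal E_{S',T'}\). Only the cubes and the edges touching them were modified. Hence the map is boundedly many-to-one and changes probabilities by a bounded factor.
\end{proof}

Take \(\Delta\) containing \(A\), \(B\) and the ball of radius \(R\) around \(0\). By Lemma~\ref{lem:shape} and~\eqref{eq:cov}, Theorem~\ref{thm:main} reduces to the following two statements, for large \(n\):
\begin{align}
m(x,a|y,b)&\lesssim n^{-2\nu}U_n^{-2}&&\text{whenever }|x|,|y|,|a-X|,|b-X|\leq R,\label{eq:UB}\\
m(0,X-y|y,X)&\gtrsim n^{-2\nu}U_n^{-2}&&\text{for some }y\sim0.\label{eq:LB}
\end{align}

\subsection{Proof of the upper bound}

Suppose that a path \(\gamma\) is cut into at most five pieces by deleting edges. By~\eqref{eq:chain}, if \(\gamma_1,\gamma_2,\dots\) are the pieces listed in \emph{any} order,
\begin{equation}\label{eq:cut}
\tq_\Lambda(\gamma)\asymp\prod_i\tq_{\Lambda\setminus(\gamma_1\cup\dots\cup\gamma_{i-1})}(\gamma_i)\geq\prod_i\tq_\Lambda(\gamma_i).
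\end{equation}
For upper bounds, we list last the pieces we wish to forget and sum them out, starting from the end of the list. By~\eqref{eq:sum}, each leaves a factor \(g\).

A \emph{crossing of \((i,j]\) from \(z\) to \(z'\)}, where \(z_1\leq i\) and \(z'_1>j\), is a path with levels in \((i,j]\) whose first vertex has a neighbour over \(z\) and whose last vertex has a neighbour over \(z'\). If \(j-i\geq R\), every path from a level \(\leq i\) to a level \(>j\) contains a crossing. A \emph{bridge} is a path whose levels all lie between those of its endpoints (inclusively).

\begin{lemma}\label{lem:bridge}
There is \(k_0\) with the following property. Let \(p,p'\) lie over \(x,x'\), with \(k=x'_1-x_1\geq k_0\) and \(|(x'-x)^\perp|\leq\sqrt k\). Then the bridges from \(p\) to \(p'\) have total \(\tq\)-weight \(\gtrsim k^{-\nu}\).
\end{lemma}

\begin{proof}
Let \(\Gamma(z,z')\) be the total \(\tq\)-weight of the crossings of \((x_1+R,x_1'-R]\) from \(z\) to \(z'\). Cut each path from \(\hat x\) to \(\hat x'\) at both ends of such a crossing. By~\eqref{eq:local}, \eqref{eq:HT} and~\eqref{eq:cut},
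\[
k^{-\nu}\lesssim g(x'-x)\lesssim\sum_{z,z'}g(z-x)\,\Gamma(z,z')\,g(x'-z').
\]
Here \(\Gamma\lesssim k^{-\nu}\) by~\eqref{eq:sum} and~\eqref{eq:forward}, while the two other factors decay exponentially by~\eqref{eq:back}. Hence \(\Gamma(z,z')\gtrsim k^{-\nu}\) for some \(z,z'\) within bounded distance of \(x,x'\). Extend each of these crossings to a bridge from \(p\) to \(p'\), using paths of bounded length with levels in \([x_1,x_1+R]\) and in \((x'_1-R,x'_1]\). This is injective and, by~\eqref{eq:cut}, costs a bounded factor.
\end{proof}

Let \(\Lambda_\ell\) be the set of vertices of level at most \(\ell\). For sites \(z,z'\) with levels in \((-R,0]\), define
\[
h_\ell(z,z')=\sum_{\eta\cap\eta'=\varnothing}\tq_{\Lambda_\ell}(\eta)\,\tq_{\Lambda_\ell}(\eta'),
\]
where \(\eta\) and \(\eta'\) are crossings of \((0,\ell]\) from \(z\) and from \(z'\) respectively, to arbitrary sites. The following lemma is the last-intersection argument.

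\begin{lemma}\label{lem:last}
Uniformly in \(z,z'\) and in large \(N\),
\[
\sum_{k_0\leq k\leq N/2}k^{-\nu}h_{N-k}(z,z')\lesssim(1+|z|+|z'|)^{2d}.
\]
\end{lemma}

\begin{proof}
Let \(L=\lceil C(1+|z|+|z'|)^2\rceil\) and pick \(v\in H_L\) with \(|v^\perp|\leq\sqrt d\). If \(C\) is large, Lemma~\ref{lem:bridge} applies to the displacements \(v+z-\eone\) and \(v+z'-\eone\).

Fix \(k\), a site \(x\in H_k\) with \(|x^\perp|\leq\sqrt k\), and a pair \((\eta,\eta')\) contributing to \(h_{N-k}(z,z')\). Let \(e=\{x,x+\eone\}\). Form a path \(\gamma\) by concatenating
\begin{itemize}
\item a bridge from \(\hat0\) to \((x,e)\);
\item a bridge from \((x+\eone,e)\) to the vertex over \(x+v+z\) that is adjacent to the first vertex of \(\eta+x+v\);
\item the translated crossing \(\eta+x+v\).
\end{itemize}
The pieces have levels in \([0,k]\), \((k,k+L]\) and \((k+L,N+L]\), so \(\gamma\) is self-avoiding. Form \(\gamma'\) in the same way from \(z'\) and \(\eta'\), with the same \(x\) and two further bridges. Give the pair the weight \(\tq_{\Lambda_{N+L}}(\gamma)\,\tq_{\Lambda_{N+L}}(\gamma')\). There are \(\asymp k^\nu\) choices of \(x\) (take \(k_0\) large). By~\eqref{eq:cut}, \eqref{eq:mono} and Lemma~\ref{lem:bridge}, the pairs obtained for a given \(k\), which are all distinct, have total weight
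\[
\gtrsim k^{\nu}\cdot k^{-2\nu}\cdot L^{-2\nu}\cdot h_{N-k}(z,z').
\]

The highest level at which \(\gamma\) and \(\gamma'\) meet lies in \([k,k+L]\). A given pair therefore arises from at most \(L+1\) values of \(k\). All our paths start at \(\hat0\) and end in the top \(R\) levels of \(\Lambda_{N+L}\), and the total weight of such paths is \(\lesssim1\) by~\eqref{eq:sum} and~\eqref{eq:mass}. The sum in the statement is thus \(\lesssim L^{2\nu+1}=L^d\).
\end{proof}

\begin{proposition}\label{pro:UB}
The bound~\eqref{eq:UB} holds. Moreover, for \(y\sim0\) and \(j,k\geq1\),
\begin{equation}\label{eq:escape}
\sum_{a\in H_j,\ b\in H_k}m(0,a|y,b)\lesssim1/U_{\min(j,k)} .
\end{equation}
\end{proposition}

\begin{proof}
Put \(\bar h_\ell=\sum_{z,z'}e^{-c(|z|+|z'|)}h_\ell(z,z')\), with the constant \(c\) of~\eqref{eq:back}. By Lemma~\ref{lem:last}, \(\sum_{k_0\leq k\leq N/2}k^{-\nu}\bar h_{N-k}\lesssim1\). Hence
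\begin{equation}\label{eq:ell}
\text{for every large \(N\), there is \(\ell\in[N/2,N]\) with }\bar h_\ell\lesssim1/U_N .
\end{equation}
In both claims, we bound \(m\) by a sum over two disjoint paths using~\eqref{eq:HT}, and translate so that the starting site of higher level is the origin.

For bounded \(\min(j,k)\), \eqref{eq:escape} follows from~\eqref{eq:mass}. Otherwise take \(N=\min(j,k)-R-1\) in~\eqref{eq:ell}. Cut each path into an initial piece, a crossing of \((0,\ell]\) and a final piece, and list the crossing first in~\eqref{eq:cut}. By~\eqref{eq:mono}, its weight is at most its weight in \(\Lambda_\ell\). Retain only the constraint that the two crossings are disjoint. If they are crossings from \(z\) and \(z'\), the initial pieces contribute \(\lesssim e^{-c(|z|+|z'|)}\) by~\eqref{eq:back}. The final pieces, summed over \(a\) and \(b\), contribute \(\lesssim1\) by~\eqref{eq:mass}. The total is \(\lesssim\bar h_\ell\), which proves~\eqref{eq:escape}.

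For~\eqref{eq:UB}, take \(N=\lfloor X_1/4\rfloor\). A point reflection followed by reversal of the paths preserves tilted weights, up to a change in the order of the chains, which was arbitrary. So, besides the slab \((0,\ell]\), \eqref{eq:ell} provides a slab of width at most \(N\), ending just before \(a\) and \(b\), which satisfies the reflected estimate. Cut each path into five pieces, the second and fourth being crossings of these two slabs. List the crossings first in~\eqref{eq:cut}. The half-space that begins at the second slab is disjoint from the first crossing. Hence, by~\eqref{eq:mono}, both crossings may be given their half-space weights. Each end now contributes \(\lesssim1/U_N\) as above. Each of the two middle pieces advances by at least \(N\) levels, and contributes \(\lesssim N^{-\nu}\) by~\eqref{eq:forward}.
\end{proof}

\subsection{Proof of the lower bound}

Let \(N=\lfloor X_1/6\rfloor\) and
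\[
D=\{w\in H_0:\ |w-\sqrt N\,\vec e_2|\leq\delta\sqrt N\}.
\]
We fix \(\delta\in(0,\frac12)\) so small that the bilinear form of \(Q\) satisfies \(Q(w,w')\gtrsim N\) for all \(w,w'\in D\). We shall glue three configurations whose strands are separated, at the junctions, by vectors of \(D\). The first lemma supplies the two outer ones.

\begin{lemma}\label{lem:outer}
There is a constant \(T\) such that, for all large \(N\), one can find \(k\in[N/T,2N]\) and \(y\sim0\) with
\[
\sum_{(a,b)\in P}m(0,a|y,b)\gtrsim1/U_N,
\]
where \(P=\{(a,b)\in H_k\times H_k:\ |a^\perp|\leq(T+1)\sqrt N,\ b-a\in D\}\).
\end{lemma}

\begin{proof}
Multiply~\eqref{eq:AG} by \(e^{t\cdot(a+b)}\) and sum over the set \(P_0\) of pairs with \(a\in H_N\), \(|a^\perp|\leq\sqrt N\) and \(b-a\in D\). The left-hand side becomes \(\sum_{P_0}g(a)g(b)\), which is \(\gtrsim1\) by~\eqref{eq:local}. The first term on the right becomes \(\sum_{P_0}g(b)^2g(a-b)\), which tends to \(0\) by~\eqref{eq:back}. Therefore
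\begin{equation}\label{eq:lastexit}
\sum_zg(z)^2F(z)\gtrsim1,\qquad\text{where }F(z)=\sum_{y\sim0}\ \sum_{(a,b)\in P_0}m(z,a|z+y,b).
\end{equation}
Write \(k=N-z_1\). Then \(F(z)\lesssim1/U_k\) for \(k\geq1\) by~\eqref{eq:escape}, and \(F(z)\lesssim e^{-c|k|}\) for \(k\leq0\) by~\eqref{eq:back} and~\eqref{eq:mass}. Also, \(\sum_{z\in H_j}g(z)^2\lesssim j^{-\nu}\) for \(j\geq1\).

Let \(2\leq T\leq N\). Call \(z\) \emph{typical} if \(k\in[N/T,2N]\) and \(|z^\perp|\leq T\sqrt N\). We bound the contribution of the other sites to~\eqref{eq:lastexit}, with constants independent of \(T\). Those with \(k<N/T\) contribute
\[
\lesssim N^{-\nu}\Bigl(1+\sum_{1\leq k<N/T}1/U_k\Bigr)\lesssim T^{-1/2},
\]
because \(U_k\geq\sqrt k\) if \(d=2\), and \(\nu\geq1\) otherwise. On the remaining atypical sites, \(F\lesssim1/U_{\lceil N/T\rceil}\leq T/U_N\), and the sum of \(g^2\) is \(\lesssim e^{-cT}U_N\) by~\eqref{eq:back}, \eqref{eq:forward} and~\eqref{eq:mass}. They contribute \(\lesssim Te^{-cT}\).

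Thus, for a large fixed \(T\), \eqref{eq:lastexit} still holds when restricted to typical sites. The sum of \(g^2\) over these is \(\lesssim U_N\), so \(F(z)\gtrsim1/U_N\) for some typical \(z\). Keep the best \(y\) and translate by \(-z\).
\end{proof}

From now on \(T,k,y,P\) are as in Lemma~\ref{lem:outer}. The middle configuration comes from the determinant.

\begin{lemma}\label{lem:middle}
Let \(w,w'\in D\), and let \(Y\in\Zd\) satisfy \(N\leq Y_1\leq7N\) and \(|Y^\perp|\leq(2T+4)\sqrt N\). For large \(N\),
\[
m(0,Y|w,Y+w')\gtrsim N^{-2\nu}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:det}, the left-hand side is at least \(g(Y)g(Y+w'-w)-g(Y+w')g(Y-w)\). By~\eqref{eq:local}, the first product is \(\gtrsim N^{-2\nu}\), and the ratio of the second to the first is \((1+o(1))e^{-2Q(w,w')/Y_1}\leq1-c\).
\end{proof}

To glue configurations, we need room near their ends. Let \(K\) be a positive integer and \(V_K=\{v\in\Zd:v_1\leq0,\ |v|\geq K\}\). A configuration of type \((x,a|x',b)\) is \emph{tidy on the right} if \(C_x\) avoids \(a-V_K\) and \(C_{x'}\) avoids \(b-V_K\). It is \emph{tidy on the left} if \(C_x\) avoids \(x+V_K\) and \(C_{x'}\) avoids \(x'+V_K\).

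\begin{lemma}\label{lem:tidy}
For a large constant \(K\), Lemma~\ref{lem:outer} remains true if~\eqref{eq:W} is restricted to configurations tidy on the right, and Lemma~\ref{lem:middle} remains true if it is restricted to configurations tidy on both sides.
\end{lemma}

\begin{proof}
By~\eqref{eq:back}, \(\varepsilon_K=\sum_{v\in V_K}g(v)\) tends to \(0\) as \(K\to\infty\). By~\eqref{eq:short} and~\eqref{eq:escape}, the weight discarded in Lemma~\ref{lem:outer} is at most
\[
\sum_{v\in V_K}g(v)\sum_{a,b\in H_k}\bigl(m(0,a-v|y,b)+m(0,a|y,b-v)\bigr)\lesssim\varepsilon_K/U_k\lesssim\varepsilon_K/U_N .
\]
In Lemma~\ref{lem:middle}, apply~\eqref{eq:short} at each of the four ends and bound \(m\) by a product of two factors \(g\). Their arguments have level at least \(N\), so the discarded weight is \(\lesssim\varepsilon_KN^{-2\nu}\).
\end{proof}

\begin{proof}[Proof of~\eqref{eq:LB}]
Fix \(K\) as in Lemma~\ref{lem:tidy} and put \(s=2K\eone\). Given \((a,b),(a',b')\in P\), choose
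\begin{itemize}
\item \(\kappa_1\) of type \((0,a|y,b)\), tidy on the right;
\item \(\kappa_2\) of type \((a+s,X-b'-s\,|\,b+s,X-a'-s)\), tidy on both sides;
\item \(\kappa_3\) of type \((X-b',X-y\,|\,X-a',X)\), tidy on the left.
\end{itemize}
The reflection \(z\mapsto X-z\) maps the possible \(\kappa_3\) onto the configurations of type \((0,a'|y,b')\) that are tidy on the right, and it preserves \(\tW\). For large \(n\), Lemma~\ref{lem:middle} applies to \(\kappa_2\), with \(w=b-a\), \(w'=b'-a'\) and \(Y=X-b'-a-2s\). Summing over all choices, Lemma~\ref{lem:tidy} gives
\begin{equation}\label{eq:triples}
\sum\tW(\kappa_1)\tW(\kappa_2)\tW(\kappa_3)\gtrsim N^{-2\nu}U_N^{-2}.
\end{equation}

By tidiness, the three configurations are strictly separated by the levels \(k+K\) and \(X_1-k-K\). Superpose them. Then change the parity of \(\cur_1\), by \(0\mapsto1\), \(1\mapsto2\), \(2\mapsto1\), on every unit edge of the four segments
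\[
[a,a+s],\quad[b,b+s],\quad[X-b'-s,X-b'],\quad[X-a'-s,X-a'].
\]
This opens the segments, closes no edge, and leaves only the sources \(0,y,X-y,X\). For large \(n\) we have \(|w|,|w'|\geq K\), so tidiness also ensures that each segment meets only the two clusters it is meant to join. The result is therefore a configuration \(\kappa\) of type \((0,X-y|y,X)\). Since only \(8K\) edges were changed, \eqref{eq:chain} gives \(\tW(\kappa)\gtrsim\tW(\kappa_1)\tW(\kappa_2)\tW(\kappa_3)\).

Each of the two clusters of \(\kappa\) has exactly one site at level \(k+K\) and one at level \(X_1-k-K\). These sites determine \(a,b,a',b'\), and hence the segments. So \(\kappa\) arises from at most \(3^{8K}\) choices, and~\eqref{eq:LB} follows from~\eqref{eq:W} and~\eqref{eq:triples}. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{Two-point function estimates}\label{app}

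We deduce \eqref{eq:back}--\eqref{eq:local} from Theorem~\ref{thm:OZ}. By positivity of the curvature, the Gauss map of the convex body is a smooth diffeomorphism. Its inverse is the restriction of \(\nabla\xi\) to the sphere. Hence \(\xi\) is smooth away from \(0\), and the kernel of its Hessian at \(\uvec\) is exactly \(\bbR\uvec\). The function \(\psi(x)=\xi(x)-t\cdot x\) is convex, nonnegative and positively homogeneous, it vanishes at \(\uvec\), and
\[
g(x)=\Phi(x/|x|)\,|x|^{-\nu}e^{-\psi(x)}(1+o(1)).
\]

For \(x_1>0\), we have \(\psi(x)=x_1f(x^\perp/x_1)\), where \(f(w)=\psi(\uvec/\uvec_1+w)\) for \(w\in\{0\}\times\bbR^{d-1}\). Near \(0\), \(f(w)=Q(w)+o(|w|^2)\) with \(Q\) positive definite. This gives~\eqref{eq:local}. By convexity, \(f(w)\geq c\min(|w|^2,|w|)\) for all \(w\). So \(\psi(x)\geq c(|x^\perp|/\sqrt{x_1}-1)\) when \(x_1\geq1\), which gives~\eqref{eq:forward}.

If \(\psi(x)=0\), then \(\psi(\uvec+\varepsilon x)=0\) for all \(\varepsilon>0\) by subadditivity, and thus \(x\in\bbR\uvec\). Since \(\psi(-\uvec)=2\xi(\uvec)>0\), the function \(\psi\) has no zero other than the origin in \(\{x_1\leq0\}\). By compactness, \(\psi(x)\geq c|x|\) there. This proves~\eqref{eq:back} for \(x_1\leq0\); for \(1\leq x_1\leq2R\) it follows from~\eqref{eq:forward}.

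\end{document}
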